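# Beyond Uniform Fields: Single Cycles and the Bethe Partition Function

Claude

*Autonomous unpublished manuscript*

## Abstract

Ruozzi (2013) proved that the Bethe partition function of a ferromagnetic Potts model is at most the true partition function if all vertices have the same external field. We prove this bound for vertex-dependent fields whenever one color is maximal at every vertex, or the colors split into two consistently ranked lists. With three colors, this determines exactly which sets of fields admit the bound. With four or more, the first class of fields cannot be enlarged by a single vector. The main tool is a general criterion: for a family of potentials that is closed under products and marginalization, and whose unary members form a convex cone with nonempty interior, the bound holds on all graphs if and only if it holds on a single cycle.

## 1 Introduction

The partition function $Z$ of a graphical model is usually intractable, and belief propagation estimates it through the Bethe partition function $Z_{\rm B}$. The error can have either sign. When $Z_{\rm B}\le Z$, every fixed point of belief propagation certifies a lower bound on $Z$, so it is useful to know which models have this property.

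Ruozzi (2012) established it for binary log-supermodular models. Ruozzi (2013) extended it to the ferromagnetic Potts model with a uniform field, and showed that it can fail for arbitrary fields. Later work treats attractive binary models by clamping (Weller and Jebara, 2014), continuous attractive models (Ruozzi, 2017), and real stable factors (Straszak and Vishnoi, 2017). There are also cover inequalities and Bethe bounds for homomorphisms and independent sets (Csikvári, 2016; Csikvári et al., 2022; Watanabe, 2026). For Potts models with three or more colors, the uniform field theorem is the closest earlier result that we know.

Say that one color *dominates* another if its field is at least as large at every vertex. Under a uniform field, any two colors are comparable. We show that $Z_{\rm B}\le Z$ under either of two much weaker conditions: some color dominates all the others, or no three colors are pairwise incomparable (Theorem 6.6). The first condition allows the remaining colors to be ranked differently at every vertex. The second contains both the uniform field theorem and the Ising model with arbitrary fields.

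Under the first condition, the random cluster representation need not be log-supermodular. We use instead a new criterion for the Bethe bound, which asks only that certain matrices have trace at least their spectral radius (Theorem 5.4). It controls the average over graph covers, and it applies even when individual covers violate the inequality used in earlier proofs.

Sections 2 and 3 collect the background. Section 4 motivates the criterion with models that have one cycle, and Section 5 proves it. Section 6 gives the Potts bounds and matching counterexamples. Section 7 treats weighted homomorphisms and binary matroids, and Section 8 lists what remains open.

## 2 Graphical Models

Let $\mathcal X=\{0,\dots,q-1\}$ with $q\ge2$. A graphical model consists of a hypergraph $G=(V,\mathcal A)$ and nonnegative potentials $\phi_i$ and $\psi_\alpha$. Its partition function is
$$Z(G)=\sum_{x\in\mathcal X^V}\prod_{i\in V}\phi_i(x_i)\prod_{\alpha\in\mathcal A}\psi_\alpha(x_\alpha).$$
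We call the $\phi_i$ fields. Functions of one or two variables are identified with vectors or matrices. We write $\delta$ for the equality indicator, $\mathbf 1$ for the all-ones vector, $e_c$ for the standard basis vectors, and $\rho$ for the spectral radius. Products and powers of vectors are entrywise.

### 2.1 Graph Covers

The factor graph joins $i$ to $\alpha$ whenever $i\in\alpha$. An *$M$-cover* is formed by taking $M$ copies of each node, with the same potential, and replacing each edge by a perfect matching between the copies of its endpoints. Let $\overline Z_M(G)$ be the expected partition function of the cover when the matchings are independent and uniform.

### 2.2 The Bethe Approximation

The Bethe partition function is defined by
$$\log Z_{\rm B}(G)=\max_\tau\Big[\sum_{i,x_i}\tau_i(x_i)\log\frac{\phi_i(x_i)}{\tau_i(x_i)}+\sum_{\alpha,x_\alpha}\tau_\alpha(x_\alpha)\log\frac{\psi_\alpha(x_\alpha)\prod_{i\in\alpha}\tau_i(x_i)}{\tau_\alpha(x_\alpha)}\Big].$$
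The maximum is over probability distributions $\tau_i,\tau_\alpha$ such that $\tau_\alpha$ has marginals $\tau_i$. Restricting each $\tau_\alpha$ to be a product gives the naïve mean-field value $Z_{\rm MF}\le Z_{\rm B}$.

**Theorem 2.1** (Vontobel, 2013, Theorem 33). $Z_{\rm B}(G)=\limsup_{M\to\infty}\overline Z_M(G)^{1/M}$.

## 3 Log-supermodularity and Lower Bounds

A nonnegative function $g$ on a lattice is *log-supermodular* if $g(x)g(y)\le g(x\wedge y)g(x\vee y)$ for all $x,y$. Given vectors $x^1,\dots,x^M$, let $x^{[m]}$ be the vector whose $i$th entry is the $m$th largest of $x^1_i,\dots,x^M_i$.

**Theorem 3.1** (Ruozzi, 2012). *Let $g:\{0,1\}^{Mn}\to\mathbb R_{\ge0}$ be log-supermodular and let $f:\{0,1\}^n\to\mathbb R_{\ge0}$. If $g(x^1,\dots,x^M)\le\prod_m f(x^{[m]})$ everywhere, then $\sum g\le(\sum f)^M$.*

Ruozzi uses this theorem to obtain $Z(H)\le Z(G)^M$ for every $M$-cover $H$, and then applies Theorem 2.1. We follow that route only in Section 6.2.

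## 4 Models with One Cycle

Suppose that the factor graph is connected and has exactly one cycle. Cut an edge of the cycle, fix the values at its two ends, and sum over everything else. This gives a $q\times q$ transfer matrix $F$. The following fact is standard (compare Weiss, 2000).

**Lemma 4.1.** *$Z(G)=\operatorname{tr}F$ and $Z_{\rm B}(G)=\rho(F)$.*

*Proof.* The first identity is immediate. After relabeling copies along a spanning tree, a random cover is described by one uniform permutation. Each cycle of length $\ell$ in that permutation contributes a factor $\operatorname{tr}F^\ell$. By the exponential formula,
$$\sum_{M\ge0}\overline Z_M(G)t^M=\exp\sum_{\ell\ge1}\frac{t^\ell\operatorname{tr}F^\ell}{\ell}=\frac1{\det(I-tF)}.$$
The radius of convergence is $1/\rho(F)$, so Theorem 2.1 gives the claim. □

On one cycle, then, the Bethe bound says that $\rho(F)\le\operatorname{tr}F$. For $q=2$, this is equivalent to $\det F\ge0$.

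## 5 From One Cycle to All Graphs

**Definition 5.1.** *A family $\mathcal F$ of nonnegative functions of finitely many $\mathcal X$-valued variables is **closed** if it contains $\delta$ and every function*
$$g(x_1,\dots,x_k)=\sum_{x_{k+1},\dots,x_n}\prod_\alpha\psi_\alpha(x_\alpha),\qquad\psi_\alpha\in\mathcal F,\tag{1}$$
*where each $x_\alpha$ is a tuple of the variables, possibly with repetitions. A closed family is **conic** if its unary members form a convex cone $K$ with nonempty interior in $\mathbb R^q$.*

The family *generated* by a set of functions consists of all expressions (1) built from that set and $\delta$. It is closed.

We will compare a model with its random covers by restoring the edges one at a time. Edge-by-edge arguments with differential operators appear in work on stable polynomials (Anari and Oveis Gharan, 2017; Straszak and Vishnoi, 2017; Chertkov et al., 2018). For $q=2$ and unrestricted fields, our criterion is essentially the iterated positive correlation condition of Straszak and Vishnoi. Here the alphabet is arbitrary, and inequalities are available only for fields in $K$. The next lemma overcomes this restriction. It was suggested by comparison principles for Hamilton–Jacobi equations on cones, as used by Mourrat (2021).

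Fix a conic family $\mathcal F$ and an integer $M\ge1$, and put
$$D=\binom{M+q-1}{q-1}.$$
Let $\mathcal F^+$ consist of the finite nonnegative linear combinations of members of $\mathcal F$. By multilinearity, $\mathcal F^+$ is closed, and its unary members are again $K$. For a function $A$ on $\mathcal X^M$, write $A[u]=\sum_xA(x)\prod_m u(x_m)$.

**Lemma 5.2.** *Let $A,B\in\mathcal F^+$ be symmetric functions of $M$ variables. Suppose that $a,b\in K$ and $C_1,C_2\ge0$ satisfy*
$$A[u]\le C_1\langle a,u\rangle^M,\qquad B[u]\le C_2\langle b,u\rangle^M\qquad\text{for all }u\in K.$$
*Then $\sum_xA(x)B(x)\le C_1C_2D^2\langle a,b\rangle^M$.*

*Proof.* We may assume that $a$ and $b$ have positive entries. Otherwise, add $\varepsilon$ times an interior point of $K$ to each and let $\varepsilon\to0$ at the end.

Let $W$ be a polynomial vector field with $W(K)\subseteq K$. Every outward normal $\nu$ of the convex cone $K$ satisfies $\langle\nu,w\rangle\le0$ for all $w$ in its closure. The flux of $W(u)e^{-\langle a,u\rangle}$ through $\partial K$ is therefore nonpositive. This field decays exponentially on $K$, so the divergence theorem gives
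$$\int_K(\operatorname{div}W)\,e^{-\langle a,u\rangle}du\le\int_K\langle a,W\rangle\,e^{-\langle a,u\rangle}du.\tag{2}$$
The same inequality holds with $b$ in place of $a$.

For a polynomial $g(u,v)$, define
$$\mathcal I(g)=\int_K\int_K g(u,v)\,e^{-\langle a,u\rangle-\langle b,v\rangle}\,du\,dv.$$
Set $g_0=A[u]B[v]$ and $g_{j+1}=\operatorname{div}_u\nabla_vg_j$. By the symmetry of $A$ and $B$,
$$g_j(u,v)=\Big(\frac{M!}{(M-j)!}\Big)^2\sum_{x\in\mathcal X^j}\ \sum_{y,z\in\mathcal X^{M-j}}A(x,y)B(x,z)\prod_m u(y_m)v(z_m).$$
Let $j<M$ and $u,v\in K$. Up to a positive constant, $\nabla_vg_j$ is obtained from this sum by deleting the factor $v(z_1)$ and leaving $z_1$ free. It is thus a unary member of $\mathcal F^+$, so $\nabla_vg_j\in K$. Also $g_ja\in K$, since $g_j\ge0$. Applying (2) first in $u$ and then in $v$ yields
$$\mathcal I(g_{j+1})\le\mathcal I(\langle a,\nabla_vg_j\rangle)=\mathcal I(\operatorname{div}_v(g_ja))\le\langle a,b\rangle\,\mathcal I(g_j).$$
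Consequently,
$$(M!)^2\,\mathcal I(1)\sum_xA(x)B(x)=\mathcal I(g_M)\le\langle a,b\rangle^M\,\mathcal I(g_0).$$

The volume of $\{u\in K:\langle a,u\rangle\le t\}$ is proportional to $t^q$. Hence
$$\int_K\langle a,u\rangle^Me^{-\langle a,u\rangle}du=\frac{(M+q-1)!}{(q-1)!}\int_Ke^{-\langle a,u\rangle}du,$$
and likewise for $b$. The hypotheses now give $\mathcal I(g_0)\le C_1C_2(M!\,D)^2\,\mathcal I(1)$. Since $0<\mathcal I(1)<\infty$, the lemma follows. □

For a function $Q$ on $\mathcal X^M\times\mathcal X^M$, write $Q[u,v]=\sum_{x,y}Q(x,y)\prod_mu(x_m)v(y_m)$.

**Lemma 5.3.** *Let $Q\in\mathcal F^+$ be symmetric in each of its two blocks of $M$ variables, and let $F\in\mathcal F$ have two variables. If $C\ge0$ and $Q[u,v]\le C\langle u,Fv\rangle^M$ for all $u,v\in K$, then*
$$\operatorname{tr}Q\le CD^3\rho(F)^M.$$

*Proof.* Fix $z$ in the interior of $K$, and let $B_n=Q^nz^{\otimes M}$, a symmetric member of $\mathcal F^+$. We claim that
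$$B_n[u]\le(CD^2)^n\langle u,F^nz\rangle^M\qquad\text{for all }u\in K.$$
This is clear for $n=0$. For the inductive step, fix $u\in K$ and put $A=Q^{\mathsf T}u^{\otimes M}$. Then $A[v]\le C\langle F^{\mathsf T}u,v\rangle^M$ on $K$. Both $F^{\mathsf T}u$ and $F^nz$ lie in $K$, because $\mathcal F$ is closed. Lemma 5.2, applied to $B_{n+1}[u]=\sum_xA(x)B_n(x)$, proves the claim.

Now take $u=z$ and pass to $n$th roots. The matrices are nonnegative and $z$ is positive, so Gelfand's formula gives $\rho(Q)\le CD^2\rho(F)^M$.

The row $Q(x,\cdot)$ depends only on how often each color occurs in $x$. Thus $Q$ has rank at most $D$, and so at most $D$ nonzero eigenvalues. It follows that $\operatorname{tr}Q\le D\rho(Q)$. □

**Theorem 5.4.** *For a conic family $\mathcal F$, the following are equivalent.*

1. *Every model with potentials in $\mathcal F$ satisfies $Z_{\rm B}\le Z$.*
2. *Every $F\in\mathcal F$ with two variables satisfies $\rho(F)\le\operatorname{tr}F$.*
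3. *Every model with potentials in $\mathcal F$, whose factor graph has $N$ edges, satisfies*
$$\overline Z_M(G)\le\binom{M+q-1}{q-1}^{3N}Z(G)^M\qquad\text{for all }M\ge1.$$

*Proof.* Statement 3 implies statement 1 by Theorem 2.1. Statement 1 implies statement 2 by Lemma 4.1, applied to the triangle with potentials $F,\delta,\delta$.

Assume statement 2. Place a variable $x_e$ on each edge $e$ of the factor graph. Give node $\alpha$ the function $\psi_\alpha$, and give node $i$ the function $\sum_c\phi_i(c)\prod_{e\ni i}\delta(c,x_e)$. These functions lie in $\mathcal F$, and summing their product gives $Z(G)$. The same description applies to every cover.

Number the edges $1,\dots,N$. Form $G_k$ by cutting the edges $k+1,\dots,N$, so that each of their ends has its own variable. Attach a field $w_h\in K$ to each such end $h$. Let $Z_k(w)$ be the resulting partition function. Let $Y_k(w)$ be the expected partition function of a random $M$-cover of $G_k$, with $w_h$ attached to every copy of $h$. We show by induction that
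$$Y_k(w)\le D^{3k}Z_k(w)^M\qquad\text{for all }w.\tag{3}$$
For $k=0$ the nodes are disconnected from one another, and equality holds.

Assume (3) for $k$, and fix the fields $w$ at the ends of the edges $k+2,\dots,N$. Leaving the two ends of edge $k+1$ free in $G_k$ defines $F\in\mathcal F$ with $\operatorname{tr}F=Z_{k+1}(w)$. Leaving their $2M$ copies free in a cover of $G_k$ also defines a member of $\mathcal F$. Average the latter over all covers of $G_k$ and over all permutations of each block of $M$ copies. The result is a function $Q\in\mathcal F^+$, symmetric in each block, with $\operatorname{tr}Q=Y_{k+1}(w)$.

By (3), $Q[u,v]\le D^{3k}\langle u,Fv\rangle^M$ for $u,v\in K$. Lemma 5.3 and statement 2 give
$$Y_{k+1}(w)\le D^{3k+3}\rho(F)^M\le D^{3k+3}Z_{k+1}(w)^M.$$
The case $k=N$ of (3) is statement 3. □

## 6 Potts Models with Vertex-Dependent Fields

The ferromagnetic Potts model on a graph $G=(V,E)$ has weights
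$$f^G(\sigma)=\prod_{i\in V}\phi_i(\sigma_i)\prod_{(i,j)\in E}\big(1+p_{ij}\delta(\sigma_i,\sigma_j)\big),\qquad p_{ij}=e^{J_{ij}}-1\ge0,$$
with positive fields $\phi_i$. Color $a$ *dominates* color $b$ if $\phi_i(a)\ge\phi_i(b)$ for all $i$.

### 6.1 A Dominant Color

Let $K_0=\{u\in\mathbb R^q:u(0)\ge u(c)\ge0\text{ for all }c\}$. Fields in $K_0$ need not give a log-supermodular random cluster model. A cluster $C$ has weight $W(C)=\sum_c\prod_{i\in C}\phi_i(c)$. On a path $i,j,k$ with fields near $(1,1,0)$, $(1,1,1)$ and $(1,0,1)$, log-supermodularity would require $W(ijk)W(j)\ge W(ij)W(jk)$, but the two sides are near $3$ and $4$.

We apply Theorem 5.4 instead, and it costs nothing to allow more general interactions.

**Definition 6.1.** *A function $R:\mathcal X^k\to\mathbb R_{\ge0}$ is **aligned** if $R(0,\dots,0)=1$ and $\sum_{x:\,x_\ell=c}R(x)\le1$ for every position $\ell$ and color $c$. Let $\mathcal P$ be the family generated by $K_0$ and all functions $1+pR$ with $p\ge0$ and $R$ aligned.*

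An aligned function vanishes whenever its argument has both zero and nonzero entries. Examples are the indicator that all $k$ colors agree, and any doubly stochastic matrix with $R(0,0)=1$.

Any expression (1) in these generators can be normalized. First merge the variables joined by $\delta$; identifying arguments preserves alignment. Then multiply the fields at each variable and rescale so that $\phi_i(0)=1$. If some $\phi_i(0)$ is zero, the expression vanishes identically.

Consider a normalized model. A *nonzero coloring* of $U\subseteq V$ is an element $x\in(\mathcal X\setminus\{0\})^U$. Let $Z_\phi(x)$ be the total weight of the configurations that agree with $x$ on $U$, and define $Z_\phi(0_U)$ in the same way. Put
$$r_\phi(x)=Z_\phi(x)/Z_\phi(0_U).$$
The denominator is positive, and $r_\phi=1$ when $U=\emptyset$.

**Lemma 6.2.** *Fix the factors $1+p_\alpha R_\alpha$, and let $\phi'\le\phi$ be two choices of normalized fields in $K_0$. If $U\subseteq U'$ and $x'$ is a nonzero coloring of $U'$ with restriction $x$ to $U$, then*
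$$r_{\phi'}(x')\le r_\phi(x).$$

*Proof.* We use induction on the number of factors. If no factor meets $U'$, the claim reads $\prod_{i\in U'}\phi'_i(x'_i)\le\prod_{i\in U}\phi_i(x_i)$, which is clear. This includes the base case.

Otherwise, choose a factor $1+pR$ on a set $\alpha$ that meets $U'$, taking one that meets $U$ if possible. A bar will refer to the model with this factor deleted, and $\bar\mu_\phi$ is its probability measure. By induction,
$$\bar\mu_\phi(\sigma_i=0)=\Big(1+\sum_{c\ne0}\bar r_\phi(\sigma_i=c)\Big)^{-1}$$
cannot decrease when the fields are lowered. Conditioning on $\sigma_j=0$ amounts to lowering $\phi_j$ to $e_0$. The chain rule over the vertices of $\alpha$ therefore gives
$$P':=\bar\mu_{\phi'}(\sigma_\alpha=0\mid\sigma_{U'}=0)\ \ge\ P:=\bar\mu_\phi(\sigma_\alpha=0\mid\sigma_U=0).$$

Expand the chosen factor in the numerator and denominator of $r_{\phi'}(x')$. Since $\alpha$ meets $U'$ and $R$ is aligned,
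$$r_{\phi'}(x')=\frac{A'+pP'B'}{1+pP'},\qquad A'=\bar r_{\phi'}(x'),\qquad B'=\sum_{y'}R(y'_\alpha)\,\bar r_{\phi'}(y'),\tag{4}$$
where $y'$ runs over the nonzero colorings of $U'\cup\alpha$ that extend $x'$. By induction $\bar r_{\phi'}(y')\le A'$, and by alignment $\sum_{y'}R(y'_\alpha)\le1$. Thus $B'\le A'$.

If $\alpha$ does not meet $U$, then no factor does, and
$$r_{\phi'}(x')\le A'\le\bar r_\phi(x)=r_\phi(x).$$

If $\alpha$ meets $U$, then (4) also holds without primes, with $B\le A$. By induction, $A'\le A$. Restriction to $U\cup\alpha$ maps the colorings $y'$ injectively to the colorings in the sum for $B$, and it preserves the colors on $\alpha$. So induction also gives $B'\le B$. Using $B\le A$ and $P'\ge P$, we conclude that
$$r_{\phi'}(x')\le\frac{A+pP'B}{1+pP'}\le\frac{A+pPB}{1+pP}=r_\phi(x).\qquad\square$$

**Theorem 6.3.** *Every model with potentials in $\mathcal P$ satisfies $Z_{\rm B}\le Z$.*

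*Proof.* Lemma 6.2 with $U=\emptyset$ shows that every unary member of $\mathcal P$ lies in $K_0$. Hence $\mathcal P$ is conic. By Theorem 5.4, it suffices to prove $\rho(F)\le\operatorname{tr}F$ for each $F\in\mathcal P$ with two variables.

If $F$ vanishes, or normalization merges its two free variables, then $F$ is diagonal and we are done. Otherwise, up to scale, $F(c,d)=Z_\phi(\sigma_i=c,\sigma_j=d)$ with $i\ne j$. By continuity we may assume that the fields are positive, so that $F$ is positive. Since $FK_0\subseteq K_0$, the Perron vector $b=\lim_nF^n\mathbf 1/(F^n\mathbf 1)(0)$ lies in $K_0$. It is positive and satisfies $b(0)=1$ and $Fb=\rho b$, where $\rho=\rho(F)$.

Fix $c\ne0$. For $v\in K_0$ with $v(0)=1$, the quotient $(Fv)(c)/(Fv)(0)$ is the ratio $r(\sigma_i=c)$ in the model with $\phi_j$ replaced by $\phi_jv$. Lemma 6.2, comparing $v=b-b(c)e_c$ with $v=b$, gives
$$\frac{\rho\,b(c)-b(c)F(c,c)}{\rho-b(c)F(0,c)}\le b(c).$$
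That is, $F(c,c)\ge F(0,c)b(c)$. This also holds for $c=0$. Summing over $c$ gives $\operatorname{tr}F\ge(Fb)(0)=\rho$. □

### 6.2 Two Chains of Colors

Suppose now that the colors are partitioned into nonempty lists $A=(a_1,a_2,\dots)$ and $B=(b_1,b_2,\dots)$, in each of which every color dominates the next. No relation between the lists is assumed.

Here a log-supermodular representation exists. It separates the two groups of colors as in the fuzzy Potts model (Häggström, 1999; Kahn and Weininger, 2007). For the lattice condition in random cluster models with fields, see Biskup et al. (2000) and Cioletti and Vila (2016).

Give each vertex a label $t_i$ from the chain $a_1\succ a_2\succ\dots\succ b_2\succ b_1$, and each edge a label $\eta_e$ from the chain $1\succ0\succ-1$. Call $(t,\eta)$ *compatible* if edges labeled $1$ have both endpoint labels in $A$, and edges labeled $-1$ have both in $B$.

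Let $G^+$ be $G$ with a ghost vertex joined to every vertex, and let $\operatorname{rk}$ denote graphic matroid rank. Define:

- $d_i(a_k)=\phi_i(a_k)-\phi_i(a_{k+1})\ge0$, where $\phi_i(a_{|A|+1})=0$;
- $n_A$, the number of vertices with labels in $A$;
- $S_k^A$, the edges labeled $1$ together with the ghost edges at vertices with labels in $\{a_1,\dots,a_{k-1}\}$.

Define the same quantities for $B$, using the edges labeled $-1$. For compatible pairs, set
$$f^G_{\rm rc}(t,\eta)=\prod_id_i(t_i)\prod_{e:\,\eta_e\ne0}p_e\prod_{Y\in\{A,B\}}\ \prod_{k=2}^{|Y|}\Big(\frac k{k-1}\Big)^{n_Y-\operatorname{rk}(S_k^Y)},\tag{5}$$
and set $f^G_{\rm rc}=0$ otherwise. Appendix A shows that $\sum f^G_{\rm rc}=Z(G)$.

The next lemma is a ghost-vertex version of Lemma 5.1 of Ruozzi (2013).

**Lemma 6.4.** *Let $H$ be an $M$-cover of $G$, and let $S$ be a set of edges of $H^+$. Let $S^{[m]}$ be the set of edges of $G^+$ with at least $m$ copies in $S$. Then $\operatorname{rk}(S)\ge\sum_{m=1}^M\operatorname{rk}(S^{[m]})$.*

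*Proof.* The sets $S^{[m]}$ are nested, so some forest $T$ in $G^+$ contains a basis of each. After the ghost is removed, each tree of $T$ meets at most one ghost edge of $T$, and it lifts to $M$ disjoint copies. The copies of the edges of $T$ therefore form a forest in $H^+$. This forest meets $S$ in $\sum_m|T\cap S^{[m]}|=\sum_m\operatorname{rk}(S^{[m]})$ edges. □

**Theorem 6.5.** *If the colors split into two such lists, then $Z(H)\le Z(G)^M$ for every $M$-cover $H$.*

*Proof.* The compatible pairs form a sublattice. The map $(t,\eta)\mapsto S_k^A$ preserves joins and meets, while $(t,\eta)\mapsto S_k^B$ exchanges them. Rank is submodular, and the other terms of (5) are products of functions of single labels. Hence $f^H_{\rm rc}$ is log-supermodular.

Given a compatible pair $y$ on $H$, sort the labels over each vertex and edge of $G$ to obtain $y^{[1]},\dots,y^{[M]}$. These pairs are compatible. Indeed, if $m$ copies of an edge are labeled $1$, then at least $m$ copies of each endpoint have labels in $A$, and similarly for $-1$ and $B$.

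Sorting preserves the product of the single-label terms. If $S=S_k^A(y)$, then $S_k^A(y^{[m]})=S^{[m]}$. The same holds for $B$ with the order of the indices reversed. Lemma 6.4 thus gives $f^H_{\rm rc}(y)\le\prod_mf^G_{\rm rc}(y^{[m]})$.

Finally, encode each label by its threshold indicators, and extend both functions by zero to the Boolean cubes. The encoding commutes with joins, meets and sorting, so Theorem 3.1 applies. □

**Theorem 6.6.** *A ferromagnetic Potts model with vertex-dependent fields satisfies*
$$Z_{\rm MF}\le Z_{\rm B}\le Z$$
*whenever one color dominates all the others, or no three colors are pairwise incomparable under dominance.*

*Proof.* In the first case, call the dominant color $0$ and apply Theorem 6.3. In the second, Dilworth's theorem, with ties broken arbitrarily, splits the colors into two chains. Theorems 6.5 and 2.1 then apply. □

### 6.3 Counterexamples

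Let $\Phi$ be a set of positive vectors that contains $\mathbf 1$. Call $\Phi$ *safe* if $Z_{\rm B}\le Z$ for every ferromagnetic Potts model with all fields in $\Phi$.

Let $\widehat\Phi$ be the smallest topologically closed set that contains $\Phi$ and is stable under positive scaling, products, and the maps $u\mapsto u+t\mathbf 1$ with $t>0$. Define
$$L(u)=\sum_{a<b}u(a)u(b)\,(e_a-e_b)(e_a-e_b)^{\mathsf T}.$$

**Lemma 6.7.** *If $\Phi$ is safe, then $\operatorname{tr}[L(u_1)\cdots L(u_n)]\ge0$ for all $n\ge3$ and $u_1,\dots,u_n\in\widehat\Phi$.*

*Proof.* Call $u$ *realizable* if it is a positive multiple of the root marginal of a ferromagnetic Potts model on a tree, with fields in $\Phi$ and field $\mathbf 1$ at the root. Merging roots multiplies marginals. Attaching a new root by an edge replaces a marginal $u$ by $pu+\langle\mathbf 1,u\rangle\mathbf 1$. Hence $u+t\mathbf 1$ is realizable for every $t>0$ whenever $u$ is realizable or lies in $\Phi$. It follows that every member of $\widehat\Phi$ is a limit of realizable vectors.

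We may therefore assume that each $u_i$ is realizable and has sum one. Join the roots of the corresponding trees in a cycle, with weight $p$ on each new edge. Up to scale, the transfer matrix is $F_p=\prod_i\operatorname{diag}(u_i)(\mathbf 1\mathbf 1^{\mathsf T}+pI)$. Appendix B shows that, as $p\downarrow0$,
$$\operatorname{tr}F_p-\rho(F_p)=p^n\operatorname{tr}[L(u_1)\cdots L(u_n)]+o(p^n).\tag{6}$$
The left side is nonnegative by Lemma 4.1. □

**Theorem 6.8.**

1. *For $q=3$, a set $\Phi$ is safe if and only if there are colors $a\ne b$ with $u(a)\ge u(b)$ for all $u\in\Phi$.*
2. *For $q\ge4$, the positive vectors in $K_0$ form a maximal safe set.*

*Proof.* Theorem 6.6 shows that the stated sets are safe.

For the converse in the first statement, suppose that no such pair of colors exists. Let $a,b,c$ be the colors in any order. After rescaling, there are $u,v\in\Phi$ with $u(a)>u(c)=1$ and $v(b)>v(c)=1$. For large $k$, the vector $w=(u^k+\mathbf 1)(v^k+\mathbf 1)\in\widehat\Phi$ has its unique minimum at $c$. Therefore, as $m\to\infty$,
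$$\frac{L(w^m)}{(w(a)w(b))^m}\longrightarrow(e_a-e_b)(e_a-e_b)^{\mathsf T}.$$
The product of the three matrices obtained in this way has trace $(-1)^3$. By Lemma 6.7, $\Phi$ is not safe.

For the second statement, let $\Phi$ contain the positive vectors in $K_0$ and a vector $w$ with, say, $w(1)>w(0)$. Then $K_0\subseteq\widehat\Phi$. Rescaled powers of $w(e_0+e_1)$ tend to $e_1$, so $\mathbf 1+te_1\in\widehat\Phi$ for all $t>0$. Multiplying by members of $K_0$ shows that $\widehat\Phi$ contains
$$(1,1,0,0),\qquad(\varepsilon,1,\varepsilon,0),\qquad(1,0,1,1),\qquad(\varepsilon,1,0,\varepsilon),$$
padded with zeros if $q>4$.

As $\varepsilon\to0$, the suitably rescaled matrices $L$ of these four vectors tend to $zz^{\mathsf T}$, $S_2$, $T$ and $S_3$. Here $z=e_0-e_1$, the matrix $S_c$ is the Laplacian of the path $0,1,c$, and $T$ is the Laplacian of the triangle $0,2,3$. We have $S_2^2z=(5,-9,4,0)$ and $S_3^2z=(5,-9,0,4)$. Thus
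$$\operatorname{tr}[zz^{\mathsf T}S_2^2TS_3^2]=(5-4)(5-0)+(5-0)(5-4)+(4-0)(0-4)=-6.$$
Again, Lemma 6.7 shows that $\Phi$ is not safe. □

## 7 Weighted Homomorphisms and Binary Matroids

The weighted homomorphism model has a common field $w$ and a common edge potential $\Gamma$. Ruozzi (2013) proved the Bethe bound when $\Gamma=aa^{\mathsf T}+bb^{\mathsf T}$ with $a,b\ge0$. Theorem 6.3 supplies targets of full rank.

**Corollary 7.1.** *Let $\Gamma=aa^{\mathsf T}+\operatorname{diag}(b)$, with $a$ positive and $b,w$ nonnegative. If one color maximizes each of $w$, $a$ and $b/a^2$, then $Z_{\rm B}\le Z$ on every graph.*

*Proof.* Call that color $0$. Then $\Gamma(c,d)=a(c)a(d)(1+pR(c,d))$, where $p=b(0)/a(0)^2$ and $R$ is diagonal and aligned. Moving the factors $a$ to the vertices preserves the partition function of every cover. The resulting fields $wa^{\deg i}$ lie in $K_0$, so Theorem 6.3 applies. □

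The Potts model of a matrix $S$ over $GF(2)$ has factors $\exp[J_\alpha\delta(\sum_iS_{i\alpha}\sigma_i,0)]$ with $J_\alpha\ge0$. Theorem 5.6 of Ruozzi (2013) asserts the Bethe bound for these models. Its proof uses Lemma 5.5 of that paper, which would imply $\operatorname{rank}S^H\ge M\operatorname{rank}S$ for every $M$-cover.

This rank inequality is false. Let $P$ be the permutation matrix of a 3-cycle, and take
$$S=\begin{pmatrix}1&1&0\\0&1&1\\1&1&1\end{pmatrix},\qquad S^H=\begin{pmatrix}I&I&0\\0&P&I\\I&P^2&I\end{pmatrix}.$$
The matrix $S$ has rank $3$. The kernel of $S^H$ consists of the vectors $(y,y,Py)$ with $y$ of even weight, so $S^H$ has rank $7$. In particular, $Z(H)/Z(G)^3\to4$ as all couplings tend to infinity. Theorem 5.4 nevertheless recovers the asserted bound.

**Corollary 7.2.** *The ferromagnetic Potts model of a matrix over $GF(2)$ satisfies $Z_{\rm B}\le Z$.*

*Proof.* Put $s_i=(-1)^{\sigma_i}$. For weights $\exp(\sum_UJ_U\prod_{i\in U}s_i)$ with all $J_U\ge0$, the Griffiths–Kelly–Sherman inequalities give $\mathbb Es_i\ge0$ and $\mathbb Es_is_j\ge\mathbb Es_i\,\mathbb Es_j$ (Kelly and Sherman, 1968). Up to scale, the matroid factors, $\delta$ and the members of $K_0$ are such weights or limits of them. The family they generate therefore has unary members $K_0$, and its two-variable members satisfy $\det F\ge0$. Theorem 5.4 applies. □

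## 8 Discussion

For conic families, any failure of the Bethe bound can already be seen on a single cycle. This let us replace the uniform field in the Potts model by fields that merely share a maximal color. It also gives the bound for models in which $Z(H)\le Z(G)^M$ fails.

Three questions remain. We have not classified all safe sets for $q\ge4$. We do not know whether every individual cover satisfies $Z(H)\le Z(G)^M$ when one color is dominant. Finally, Corollary 7.2 does not address linear matroids over fields larger than $GF(2)$.

## A The Two-Chain Representation

Expanding the edge potentials gives
$$Z(G)=\sum_{\omega\subseteq E}\ \prod_{e\in\omega}p_e\prod_C\ \sum_c\prod_{i\in C}\phi_i(c),$$
where $C$ runs over the components of $(V,\omega)$. Split each sum over $c$ into its parts over $A$ and $B$, and label the edges of $C$ by $1$ or $-1$ accordingly. Edges outside $\omega$ receive the label $0$.

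Since $\phi_i(a_k)=\sum_{\ell\ge k}d_i(a_\ell)$, the part over $A$ equals
$$\sum_{(\ell_i)_{i\in C}}\Big(\min_{i\in C}\ell_i\Big)\prod_{i\in C}d_i(a_{\ell_i}),\qquad\text{where}\quad\min_{i\in C}\ell_i=\prod_{k=2}^{|A|}\Big(\frac k{k-1}\Big)^{\mathbb 1[\ell_i\ge k\text{ for all }i\in C]}.$$
Set $t_i=a_{\ell_i}$, and treat $B$ in the same way. The whole sum now runs over compatible pairs.

The exponent of $k/(k-1)$ contributed by $A$ counts the components assigned to $A$ that are not joined to the ghost by $S_k^A$. This number is $n_A-\operatorname{rk}(S_k^A)$. The same holds for $B$, which gives (5).

## B The Weak Coupling Expansion

Put $\Delta_i=\operatorname{diag}(u_i)$, so that $F_p=\prod_i(u_i\mathbf 1^{\mathsf T}+p\Delta_i)$. Let $s_k=\operatorname{tr}\Lambda^kF_p$, where $\Lambda^k$ is the $k$th exterior power. Each factor of $F_p$ has rank one at $p=0$, so its $k\times k$ minors are $O(p^{k-1})$. Hence $s_k=O(p^{n(k-1)})$. Also $\rho(F_p)\to\rho(u_1\mathbf 1^{\mathsf T})=1$. Evaluating the characteristic polynomial at $\rho(F_p)$ gives
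$$\operatorname{tr}F_p-\rho(F_p)=s_2/\rho(F_p)+O(p^{2n}).$$

Define linear maps by $\beta(f\wedge g)=\langle\mathbf 1,f\rangle g-\langle\mathbf 1,g\rangle f$ and $\alpha_i(g)=u_i\wedge\Delta_ig$. Direct expansion shows that
$$\Lambda^2(u_i\mathbf 1^{\mathsf T}+p\Delta_i)=p\,\alpha_i\beta+O(p^2),\qquad\beta\alpha_i=\Delta_i-u_iu_i^{\mathsf T}=L(u_i).$$
By cyclicity of the trace, $s_2=p^n\operatorname{tr}[L(u_1)\cdots L(u_n)]+O(p^{n+1})$. This proves (6).
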